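# Which Verification Conditions Can Be Turned into CHCs? A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verification conditions that involve a choice, such as an alignment or a witness trace in a hyperproperty proof, contain disjunctions of unknown predicates and are not Horn. Itzhaky, Shoham and Vizel showed that one family of such conditions can nevertheless be rewritten as constrained Horn clauses (CHCs), with fixed formulas translating solutions in both directions. They left other fragments to future work.

We classify all fragments given by finitely many clause shapes. A transformation that works over every background theory exists exactly when the associated constraint language has *width one*. Over linear integer arithmetic, a transformation exists exactly when the language has *bounded width*. With arrays, one always exists. Both width conditions are decidable.

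The arithmetic case requires a new transformation, which uses Ramsey theory to extract a solution from any model of the CHCs. It also requires an impossibility proof that holds for auxiliary predicates of any arity and for arbitrary linear arithmetic. As applications, a one-bit declassification policy can be inferred together with an invariant, an alignment and a witness in one CHC query. For three-valued policies, and for witnesses that observe only part of the state, no transformation over linear integer arithmetic exists.

## 1 Introduction

A verification problem that can be written as CHCs inherits a mature family of solvers [4]. Many problems resist this because their proofs involve a choice. To prove a hyperproperty, one chooses how to align several executions and how to build the existentially quantified traces [3, 22]. The requirement that some option be chosen is a disjunction of unknown predicates. Dedicated solvers have been built for such non-Horn clauses [24].

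Itzhaky, Shoham and Vizel [14] found that the conditions arising from their game for $\forall^*\exists^*$ hyperproperties can be rewritten as CHCs after all. Their rewriting has two features:

- It is *schematic*: the program and the specification are treated as opaque formulas.
- It *preserves solutions*: fixed formulas turn an invariant and a strategy into a solution of the CHCs, and back.

The second feature matters because a solver can only find solutions expressible in its assertion language. We call a rewriting with both features a *Horn transformation*.

Which other fragments have one? The construction in [14] ends by negating the unknowns, and gives no hint about fragments where negation does not help. Impossibility is also hard to prove. A transformation may introduce predicates of any arity, and CHCs over the integers can simulate any computation.

We describe a fragment by a *template*, a finite list of relations in which the values of the unknowns may be required to stand. The answer is then given by two classical notions from constraint satisfaction.

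| Background theory | A Horn transformation exists for |
|---|---|
| arbitrary | exactly the templates of width one |
| linear integer arithmetic (LIA) | exactly the templates of bounded width |
| LIA with arrays | all templates |

The transformation of [14] is an instance of the first row. The second row is our main result.

Our contributions are:

- A Horn transformation over LIA for every template of bounded width. It at most doubles the arity of the unknowns (Sec. 4).
- Matching impossibility theorems. The one for LIA holds even if only LIA-definable solutions need to be preserved (Sec. 5).
- Positive and negative consequences for hyperproperty verification (Sec. 6).

The classification concerns schematic transformations and unknowns with finitely many values. It does not exclude encodings that analyze a particular program, and it does not address infinite branching of the verifier. We report no experiments.

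## 2 Overview

### 2.1 Motivating Example

The conditions treated in [14] have the following form. Here $U$ is a finite set of choices, $V$ is the composed state of several executions, and $W$ is the opponent's move.

$$
\begin{array}{lrl}
(G1)&\alpha(V)&\to \mathit{Inv}(V)\\
(G2)&\mathit{Inv}(V)\wedge\beta(V)&\to\bot\\
(G3)&\mathit{Inv}(V)\wedge A_u(V,W)\wedge\gamma_u(V,W)&\to\bot\\
(G4)&\mathit{Inv}(V)\wedge A_u(V,W)\wedge\delta_u(V,V',W)&\to \mathit{Inv}(V')\\
(G5)&\mathit{Inv}(V)&\to\bigvee_{u\in U}A_u(V,W)
\end{array}
$$

The unknowns are the invariant $\mathit{Inv}$ and the arbiter $(A_u)_{u\in U}$. The formulas $\alpha,\beta,\gamma_u,\delta_u$ describe initial states, bad states, forbidden choices and steps. We call this the *game scheme*.

Now consider a program with a secret input `h` and a public input `l`:

```
probe(h, l) { assume(l <= h && h <= l + 1); return h - l; }
```

Its result depends on the secret, so non-interference fails. We ask instead for a *declassification policy*: a function $p$ of the secret such that two completed runs with the same `l` and the same $p(\mathtt h)$ return the same result. Parity is such a policy. To infer a policy with $m$ values together with its proof, replace (G1) by

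$$(G1')\qquad \alpha(V,h,h')\wedge p(h)=p(h')\to\mathit{Inv}(V).$$

Call the resulting scheme $\mathrm{Decl}_m$.

### 2.2 Challenges in Encoding Choices as CHCs

The encoding of [14] introduces predicates $D_u$ for the states in which choice $u$ is doomed:

$$
\begin{array}{rl}
\beta(V)\vee\gamma_u(V,W)&\to D_u(V,W)\\
\delta_u(V,V',W)\wedge\bigwedge_{u'}D_{u'}(V',W')&\to D_u(V,W)\\
\alpha(V)\wedge\bigwedge_{u}D_u(V,W)&\to\bot.
\end{array}
$$

It works because all choices that are not doomed can be allowed simultaneously. This fails for $p$. Both parity and its complement are policies for `probe`, so no value of $p(h)$ is doomed. Yet the values at different secrets must be coordinated.

### 2.3 Our Approach: One Hypothesis at a Time

For $m=2$, replace the last CHC above by:

$$
\begin{array}{rl}
\alpha(V,h,h')\wedge\bigwedge_uD_u(V,W)&\to \mathit{Conf}(h,h')\\
\mathit{Conf}(h,h')&\to\mathit{Conf}(h',h)\\
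\top&\to\mathit{Even}(y,y)\\
\mathit{Conf}(h,h')\wedge\mathit{Even}(y,h)&\to\mathit{Odd}(y,h')\\
\mathit{Conf}(h,h')\wedge\mathit{Odd}(y,h)&\to\mathit{Even}(y,h')\\
\mathit{Even}(y,h)\wedge\mathit{Odd}(y,h)&\to\bot.
\end{array}
$$

The last four clauses track what follows from fixing the value of $p(y)$. A policy gives a solution: $\mathit{Even}$ says that $p$ agrees on its arguments, and $\mathit{Odd}$ and $\mathit{Conf}$ say that it differs.

Conversely, take any solution of the CHCs. List the integers as $0,-1,1,-2,\dots$, and let $y$ be the first with $\mathit{Even}(y,h)$ or $\mathit{Odd}(y,h)$. Define $p(h)$ according to which of the two holds. Conflicting secrets select the same $y$ and receive opposite values.

This decoding uses the order of the integers, and some such symmetry breaking is unavoidable. Sec. 4 shows that the same pattern works for every template of bounded width: propagate each single hypothesis, then decode from the order in which the outcomes first occur.

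### 2.4 Beyond Bounded Width

For $m=3$ one might track several hypotheses at once, or pack unboundedly many into an integer. Sec. 5 shows that no such idea works. On suitably padded inputs, each LIA formula used by a transformation can inspect only a bounded number of choices. The CHCs then accept a problem that is locally consistent but has no solution.

## 3 Background

### 3.1 Schemes and Horn Transformations

Fix a background structure. LIA is $(\mathbb Z,0,1,+,<)$, with congruences modulo constants as abbreviations. We use two kinds of additional predicate symbols: *holes*, which stand for the program and specification, and *unknowns*.

A *scheme* is a finite set of universally quantified clauses

$$\theta\wedge P_1(\bar x_1)\wedge\dots\wedge P_p(\bar x_p)\to Q_1(\bar y_1)\vee\dots\vee Q_l(\bar y_l).$$

The $P_i,Q_j$ are unknowns. The *guard* $\theta$ is any first-order formula over the background signature and the holes. The scheme is *Horn* if $l\le1$ in every clause.

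A *filling* interprets the holes. Under a filling, a *model* is an interpretation of the unknowns satisfying the clauses. A *solution* is a model definable in the background structure.

**Definition 3.1.** A *Horn transformation* of a scheme $\Phi$ consists of a Horn scheme $\Psi$ with the same holes and two lists of first-order formulas, $\mathit{enc}$ and $\mathit{dec}$. Under every filling:

- $\mathit{enc}$ defines a model of $\Psi$ from every model of $\Phi$;
- $\mathit{dec}$ defines a model of $\Phi$ from every model of $\Psi$.

The formulas may use the background signature, the holes and the given model.

Thus $\Phi$ and $\Psi$ are equisatisfiable. Under a definable filling, one has a solution exactly when the other does.

*Remark.* Equisatisfiability alone is a vacuous requirement over LIA. For a definable filling, CHCs can simulate a machine that searches for a finite unsatisfiable set of ground instances. This gives no way to turn an invariant into a solution of the CHCs.

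Say that $\Phi$ *reduces* to $\Phi'$ if the holes of $\Phi'$ can be defined from those of $\Phi$ so that, under every filling, fixed formulas translate models in both directions. By substitution, a Horn transformation of $\Phi'$ then gives one of $\Phi$.

### 3.2 Templates

A *template* $\mathbb B$ is a finite nonempty set $B$ with finitely many relations on it. We always include equality among them.

**Definition 3.2.** A *$\mathbb B$-scheme* has finitely many unknown functions $f_j$ from tuples to $B$, and finitely many requirements

$$\theta(\bar x)\to\big(f_{j_1}(\bar x_1),\dots,f_{j_r}(\bar x_r)\big)\in R,$$

where $\theta$ is a guard and $R$ is a relation of $\mathbb B$.

Representing $f_j$ by predicates $[f_j=b]$ makes this a scheme. Conversely, every scheme is a $\mathbb B$-scheme with $B=\{0,1\}$ and one relation for each clause shape.

A *cell* is a pair $z=(j,\bar x)$, and we write $f(z)=f_j(\bar x)$. Quantification over cells abbreviates a case distinction on $j$ and quantification over $\bar x$. A requirement then reads $\theta\to(f(z_1),\dots,f(z_r))\in R$.

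The *generic scheme* $\Phi_{\mathbb B}$ has one unary unknown $f$ and, for each $R$, a hole $H_R$ with the requirement

$$H_R(x_1,\dots,x_r)\to(f(x_1),\dots,f(x_r))\in R.$$

### 3.3 Width

An *instance* of $\mathbb B$ is a set of variables with constraints $(x_1,\dots,x_r)\in R$. A filled $\mathbb B$-scheme is an instance whose variables are the cells.

Let $\mathcal P$ be the set of nonempty subsets of $B$. Let $R^{\mathcal P}$ consist of the tuples $(T_1,\dots,T_r)$ that are the coordinate projections of a nonempty subset of $R$. A map $T$ from variables to $\mathcal P$ is *arc consistent* if $(T(x_1),\dots,T(x_r))\in R^{\mathcal P}$ for every constraint.

The template has *width one* if some $\rho:\mathcal P\to B$ maps every $R^{\mathcal P}$ coordinatewise into $R$ [9, 11]. This is a finite check.

A *partial solution* is a partial assignment satisfying all constraints inside its domain. A *$k$-strategy* is a nonempty set of partial solutions, each on at most $k$ variables, with two properties:

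- It is closed under restriction.
- Each member on fewer than $k$ variables extends, within the set, to any further variable.

The template has *bounded width* if, for some $k$, every finite instance with a $k$-strategy is satisfiable [11, 15].

We use three published results. A *polymorphism* is an operation on $B$ that preserves all relations of $\mathbb B$ when applied coordinatewise.

**Theorem 3.3** (Barto and Kozik [2]; Kozik, Krokhin, Valeriote and Willard [17]). *A template has bounded width if and only if it has polymorphisms $v,w$ satisfying*

$$v(y,x,x)=v(x,y,x)=v(x,x,y)=w(y,x,x,x)=w(x,y,x,x)=w(x,x,y,x)=w(x,x,x,y).$$

This is also a finite check. Standard examples of unbounded width are $m$-coloring for $m\ge3$ and not-all-equal satisfiability [11].

**Theorem 3.4** (Kozik [16]). *Singleton arc consistency decides every template of bounded width. Explicitly, let a finite instance of such a template have a nonempty family $\mathcal T$ of arc-consistent maps with this property: whenever $T\in\mathcal T$ and $a\in T(x)$, some $T'\in\mathcal T$ has $T'(x)=\{a\}$. Then the instance is satisfiable.*

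Repeated variables in a constraint cause no difficulty, since they can be replaced by copies joined by equalities.

Write $[n]=\{1,\dots,n\}$. A surjection $[N]\to[n]$ is *rigid* if the values $1,\dots,n$ first occur in that order. Rigid surjections are closed under composition.

**Theorem 3.5** (Graham and Rothschild [13]). *For all $j\le n$ and $c$ there is $N$ with the following property. For every $c$-coloring of the rigid surjections $[N]\to[j]$, there is a rigid $\pi:[N]\to[n]$ such that all maps $\sigma\circ\pi$, with $\sigma:[n]\to[j]$ rigid, have the same color.*

We can now state the classification.

**Theorem 3.6.** *Let $\mathbb B$ be a template.*

1. *All $\mathbb B$-schemes have Horn transformations over every structure if and only if $\mathbb B$ has width one.*
2. *All $\mathbb B$-schemes have Horn transformations over LIA if and only if $\mathbb B$ has bounded width.*
3. *All $\mathbb B$-schemes with integer arguments have Horn transformations over LIA with arrays.*

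*In the negative cases, already $\Phi_{\mathbb B}$ has no transformation.*

Sec. 4 proves the positive statements and Sec. 5 the negative ones.

## 4 General Transformations to CHCs

### 4.1 Width One

Fix a $\mathbb B$-scheme. For atoms $X_a(z)$, read as "value $a$ is excluded at cell $z$", let $\mathrm{Prop}(X)$ consist of the formulas

$$\theta\wedge\bigwedge_{t\in R,\ t_i=a}\ \bigvee_{j=1}^{r}X_{t_j}(z_j)\ \to\ X_a(z_i),$$

one for each requirement $\theta\to(f(z_1),\dots,f(z_r))\in R$, each $i\le r$ and each $a\in B$. Distributing the disjunctions gives Horn clauses. Two facts follow directly from their form.

**(P1)** If $f$ is a model, then $X_a(z):=[f(z)\ne a]$ satisfies $\mathrm{Prop}(X)$. So does $X_a(z):=\top$.

**(P2)** If $X$ satisfies $\mathrm{Prop}(X)$ and all sets $T(z)=\{a:\neg X_a(z)\}$ are nonempty, then $T$ is arc consistent.

For (P1), take $t=(f(z_1),\dots,f(z_r))$. For (P2), each $a\in T(z_i)$ is the $i$-th entry of a tuple in $R\cap\prod_jT(z_j)$.

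**Theorem 4.1.** *If $\mathbb B$ has width one, every $\mathbb B$-scheme has a Horn transformation over every structure.*

*Proof.* Take $\mathrm{Prop}(X)$ together with $\bigwedge_aX_a(z)\to\bot$. Encode by (P1). Decode by $f(z)=\rho(\{a:\neg X_a(z)\})$, which is a model by (P2). ∎

### 4.2 Decoding by First Occurrences

For bounded width, a model of our CHCs will provide a whole sequence of arc-consistent maps. Each cell then carries a finite or infinite word over $\mathcal P$. We need to turn these words into values by a first-order rule.

Call a nonempty word over $\mathcal P$ *complete* if, whenever $a$ belongs to one of its letters, $\{a\}$ is also one of its letters. Let $\mathrm{first}(w)$ be the finite word obtained by keeping only the first occurrence of each letter.

**Lemma 4.2.** *Let $\mathbb B$ have bounded width. There is a map $\rho$ from complete repetition-free words to $B$ with the following property. Let $w_1,\dots,w_r$ be complete words of the same length, finite or $\omega$, such that $(w_1[i],\dots,w_r[i])\in R^{\mathcal P}$ at every position $i$. Then*

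$$\big(\rho(\mathrm{first}(w_1)),\dots,\rho(\mathrm{first}(w_r))\big)\in R.$$

*Proof.* For each $N\ge 1$, form an instance whose variables are the complete words of length $N$. Impose $(w_1,\dots,w_r)\in R$ whenever these words are in $R^{\mathcal P}$ at every position. The maps $w\mapsto w[i]$, for $i\in[N]$, are arc consistent. By completeness they satisfy the hypothesis of Theorem 3.4. Hence the instance has a satisfying assignment $h_N$.

Let $n=|\mathcal P|^{r_0}$, where $r_0$ is the largest arity in $\mathbb B$. Regard words as functions on positions. For each $j\le|\mathcal P|$, color a rigid surjection $\tau:[N]\to[j]$ by the function

$$u\mapsto h_N(u\circ\tau),$$

where $u$ ranges over the complete repetition-free words of length $j$. The number of colors is bounded independently of $N$.

Apply Theorem 3.5 once for each $j$ and compose the resulting surjections. For sufficiently large $N$, this gives one rigid $\pi:[N]\to[n]$ such that, for every $j$, the color of $\sigma\circ\pi$ does not depend on the rigid surjection $\sigma:[n]\to[j]$. Define $\rho(u)=h_N(u\circ\sigma\circ\pi)$ for any such $\sigma$ with $j=|u|$.

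Every word $w$ of length $n$ equals $\mathrm{first}(w)\circ\sigma$ for a rigid $\sigma$. So for complete $w$ of length $n$,

$$\rho(\mathrm{first}(w))=h_N(w\circ\pi).\tag{1}$$

Now take $w_1,\dots,w_r$ as in the statement. Keep only the first occurrence of each column $(w_1[i],\dots,w_r[i])$. At most $n$ columns remain. Repeat the last one until there are exactly $n$. Neither step changes any $\mathrm{first}(w_l)$.

The words $w_l\circ\pi$ are complete and are in $R^{\mathcal P}$ at every position. Therefore $h_N$ maps them to a tuple of $R$, and (1) finishes the proof. ∎

The map $\rho$ is a finite table depending only on $\mathbb B$. It can be found by exhaustive search, because it suffices to check words of length $n$.

### 4.3 The Transformation over LIA

Introduce two families of unknowns:

- $K_b(y)$ says that value $b$ is doomed at cell $y$.
- $D_{b,a}(y,z)$ says that $a$ is doomed at $z$ under the hypothesis $f(y)=b$.

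The CHCs are:

$$
\begin{array}{lrl}
(H1)&\top&\to D_{b,a}(y,y)\qquad(a\ne b)\\
(H2)&K_a(z)&\to D_{b,a}(y,z)\\
(H3)&\mathrm{Prop}(X)&\text{with }X_a(z):=D_{b,a}(y,z),\text{ for each }b\\
(H4)&\bigwedge_aD_{b,a}(y,z)&\to K_b(y)\\
(H5)&\bigwedge_bK_b(y)&\to\bot.
\end{array}
$$

For a fixed template their size is at most quadratic in that of the scheme.

**Theorem 4.3.** *If $\mathbb B$ has bounded width, (H1)–(H5) are part of a Horn transformation over LIA for every $\mathbb B$-scheme.*

*Proof.* Given a model $f$, put

$$K_b(y):=[f(y)\ne b],\qquad D_{b,a}(y,z):=[f(y)\ne b\ \vee\ f(z)\ne a].$$

Clause (H3) holds by the two cases of (P1). For (H4), take $a=f(z)$. The other clauses are immediate.

Conversely, take any model of the CHCs. Call $(y,b)$ *alive* if $\neg K_b(y)$. Alive pairs exist by (H5). For an alive pair define

$$T^{y,b}(z)=\{a:\neg D_{b,a}(y,z)\}.$$

These sets are nonempty by (H4), so $T^{y,b}$ is arc consistent by (H3) and (P2). If $a\in T^{y,b}(z)$, then $(z,a)$ is alive by (H2), and $T^{z,a}(z)=\{a\}$ by (H1).

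Order the pairs $(y,b)$ by the sum of the absolute values of the integer coordinates of $y$, breaking ties lexicographically. This order is definable in LIA and has type at most $\omega$. Let $w_z$ be the word listing $T^{y,b}(z)$ as $(y,b)$ runs through the alive pairs in order.

By the preceding paragraph, each $w_z$ is complete. For every constraint, the words of its cells are in $R^{\mathcal P}$ at every position. Lemma 4.2 therefore shows that

$$f(z):=\rho(\mathrm{first}(w_z))$$

is a model.

Finally, "letter $T$ occurs in $w_z$" and "$T$ occurs before every occurrence of $T'$" are first-order statements about $K$ and $D$. They determine $\mathrm{first}(w_z)$, which has finitely many possible values. Hence $f$ is defined by fixed first-order formulas. ∎

### 4.4 Arrays

Add a sort of arrays, interpreted as all functions from cells to $B$, with reading and writing. Concretely, this is one multidimensional array per unknown. Let $\prec$ be a definable order of type $\omega$ on cells, with least element $y_0$ and successor $y^+$.

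**Theorem 4.4.** *Every $\mathbb B$-scheme with integer arguments has a Horn transformation over LIA with arrays.*

*Proof.* We express backtracking search as CHCs. Let $D(s,y)$ say that the part of array $s$ before $y$ is doomed. Use the following clauses, the first once for each requirement:

$$
\begin{array}{rl}
\theta\wedge\bigwedge_i z_i\prec y\wedge(s[z_1],\dots,s[z_r])\notin R&\to D(s,y)\\
\bigwedge_bD(s[y:=b],y^+)&\to D(s,y)\\
D(s,y_0)&\to\bot.
\end{array}
$$

Given $f$, the formula $D(s,y):=\exists z\prec y.\ s[z]\ne f(z)$ satisfies all three. For the second clause, take $b=f(y)$.

Conversely, order $B$ and fix $b_0\in B$. Let $s{\upharpoonright}y$ agree with $s$ before $y$ and equal $b_0$ elsewhere. Define $f$ recursively by letting $f(y)$ be the least $b$ such that

$$\neg D\big((f{\upharpoonright}y)[y:=b],\,y^+\big).$$

The last two clauses show inductively that $b$ exists and that $\neg D(f{\upharpoonright}y,y)$ holds for all $y$. The first clause then implies every requirement. As $f$ is the unique array satisfying this first-order recursion, it is first-order definable. ∎

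This decoding quantifies over arrays, so it need not return an LIA solution.

## 5 The Limits of Horn Transformations

### 5.1 Without a Background Theory

**Theorem 5.1.** *If $\Phi_{\mathbb B}$ has a Horn transformation over a countably infinite set with equality only, then $\mathbb B$ has width one.*

*Proof.* Assume $|B|\ge2$, the other case being trivial. Identify the domain with the countable set of continuous maps from Cantor space to $B$. Fill $H_R$ with the tuples of maps that lie in $R$ at every point.

Evaluation at any one point is a model of $\Phi_{\mathbb B}$. So the Horn scheme is satisfiable and has a least model. That model is invariant under every permutation preserving the filling, and so is its decoding $f$.

Homeomorphisms of Cantor space induce such permutations. Two maps with the same image differ by a homeomorphism, because all nonempty clopen subsets are homeomorphic. Thus $f(x)=\rho(\text{image of }x)$ for some $\rho:\mathcal P\to B$.

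For each nonempty $R'\subseteq R$, choose a continuous surjection from Cantor space onto $R'$. Its coordinates form a tuple of $H_R$, and their images are the projections of $R'$. Hence $\rho$ maps $R^{\mathcal P}$ into $R$. ∎

### 5.2 Over Linear Integer Arithmetic

Here we need less than a Horn transformation. In particular, no decoding formula is assumed.

**Theorem 5.2.** *Let $\Psi$ be a Horn scheme over LIA with the holes of $\Phi_{\mathbb B}$, and let $\mathit{enc}$ be first-order formulas. Suppose that under every filling by finite relations:*

1. *$\mathit{enc}$ maps every solution of $\Phi_{\mathbb B}$ to a solution of $\Psi$;*
2. *if $\Psi$ has a solution, then $\Phi_{\mathbb B}$ has a model.*

*Then $\mathbb B$ has bounded width.*

The proof first removes arithmetic, then makes the remaining formulas local, and finally builds a solution of $\Psi$ from a $k$-strategy.

#### Removing arithmetic

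The next lemma is a form of the collapse theorems for constraint databases [5]. We prove the version with parameters that we need.

**Lemma 5.3.** *Fix finitely many formulas over LIA and additional relation symbols. There is $q\ge1$ such that, for every $n\ge1$, some $n$-element set $E\subset\mathbb Z$ has the following property.*

*For each of the formulas $\varphi(\bar x)$ and each integer tuple $\bar a$, there is a formula $\psi$ using only $<$, $=$ and the additional symbols, with quantifier rank at most $q$ and at most $q$ parameters from $E$. For all interpretations of the additional symbols by relations on $E$, the statement $\varphi(\bar a)$ holds in $\mathbb Z$ exactly when $\psi$ holds in $E$.*

*Proof.* We first restrict all quantifiers to $E$, by a rewriting valid for every finite nonempty $E$. Replace each additional atom $H(\bar t)$ by $\exists\bar y\in E.\ \bar y=\bar t\wedge H(\bar y)$. Write arithmetic atoms as inequalities and congruences.

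Eliminate unrestricted quantifiers from the inside out, as in Cooper's procedure [8]. Consider $\exists z.\chi$, where all quantifiers of $\chi$ range over $E$. After scaling and adding a congruence, $z$ has coefficient $0$ or $\pm1$ in every atom. Each inequality containing $z$ compares it with a term $t(\bar y)$ in the free variables and the bound variables $\bar y$ of $\chi$. Include $0$ among these terms, and let $L$ be a common multiple of the moduli.

For fixed free variables, the values $t(\bar y)$ with $\bar y$ in $E$ form a finite set of thresholds. Strictly between consecutive thresholds, and beyond the extreme ones, the truth of $\chi$ depends only on $z$ modulo $L$. Hence $\exists z.\chi$ is equivalent to

$$\bigvee_t\ \bigvee_{|i|\le L}\ \exists\bar y'\in E.\ \chi[t(\bar y')+i\,/\,z].$$

When all unrestricted quantifiers are gone, let $L$ be a common multiple of all remaining moduli. Let $C\ge2$ exceed twice the sum of the absolute values of the coefficients in any atom. Put

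$$E=\{LC,LC^2,\dots,LC^n\}.$$

Substitute $\bar a$. Every congruence now has a constant truth value. Every inequality has the form $\ell(\bar y)\le c$, with $\ell$ a homogeneous linear form in bound variables.

If no tuple from $E$ satisfies the inequality, replace it by $\bot$. Otherwise choose a satisfying tuple $\bar e$ that maximizes $\ell$. On $E$, the inequality is equivalent to $\ell(\bar y)-\ell(\bar e)\le0$.

The sign of this expression depends only on the order type of $(\bar y,\bar e)$. Indeed, after collecting equal arguments, the largest argument with a nonzero coefficient dominates the others by the choice of $C$. So the inequality becomes a quantifier-free order formula with parameters $\bar e$.

The resulting quantifier rank and number of parameters are bounded independently of $n$ and $\bar a$. ∎

#### Making formulas local

Let $I$ be a finite instance with a nonempty, linearly ordered set $X$ of variables. Two variables are adjacent if they occur in a common constraint. Distances refer to this graph.

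Regard the assignments $s\in B^X$ as letters. Words that satisfy the same first-order sentences of rank $q$ form the classes of a congruence $\equiv_q$, whose quotient semigroup is finite and aperiodic [19]. Choose a word $u$ whose class lies in the minimal ideal of this semigroup. That ideal is a rectangular band, so

$$u\,s\,u\equiv_q u\qquad\text{for every letter }s.\tag{2}$$

Let $N=2|u|+1$. Order $X\times[N]$ by the first coordinate and then the second. Call the first coordinate the *column* and the second the *row*.

For $s\in B^X$, write $u\,s\,u=s_1\cdots s_N$ and define a filling $J_s$ and a function $f_s$:

- Set $f_s(x,c)=s_c(x)$.
- Put $((x_1,c),\dots,(x_r,c))$ in $H_R$ exactly when $(x_1,\dots,x_r)\in R$ is a constraint of $I$ that $s_c$ satisfies.

Thus $f_s$ satisfies $J_s$. Let $J$ be the filling that agrees with every $J_s$ outside the middle row, and contains **all** constraints of $I$ in the middle row.

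**Lemma 5.4.** *Let $\psi$ be a formula over the order, the holes and the predicates $[f=b]$, of rank at most $q$ and with parameters in $X\times[N]$. Let $Y$ be the set of variables within distance $2^q$ of the column of a parameter.*

1. *The truth of $\psi$ in $(J_s,f_s)$ depends only on $s|_Y$.*
2. *Suppose that $\psi$ does not mention $f$, and that every set of diameter at most $2^q$ carries a partial solution of $I$. If $s|_Y$ is a partial solution, then $\psi$ has the same truth value in $J$ and $J_s$.*

*Proof.* Replace each existential quantifier by a disjunction over columns, followed by a quantifier over rows. Treat universal quantifiers by negation, and parameters as free variables. Every logical variable now has a fixed column.

Comparisons between different columns become constants. A hole atom becomes false unless its columns form the corresponding constraint of $I$. In that case it says that its arguments share a row in which the constraint is present. So the columns in any remaining atom are at distance at most one.

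Call a formula *tight* if it is an atom, or has the form $\exists y.(\chi_1\wedge\dots\wedge\chi_l)$, where each $\chi_i$ is a tight formula or its negation and has $y$ free. Every formula is a Boolean combination of tight formulas of no greater rank. To see this, proceed inductively: use disjunctive normal form, distribute $\exists y$ over the disjunction, and move out the conjuncts in which $y$ is not free.

The columns of a tight formula of rank $j$ have diameter at most $2^j$. This follows by induction, since all its conjuncts share the column of $y$.

It therefore suffices to consider one tight formula, with column set $S$. In each row it sees only the values on $S$ and the constraints inside $S$.

If it has a free variable, then $S\subseteq Y$. In both claims, the structures being compared agree on these columns.

If it is a sentence, then in $(J_s,f_s)$ it expresses a first-order property of the word $u\,s\,u$, of rank at most $q$. By (2), its truth value does not depend on $s$. This proves claim 1. For claim 2, choose $s'$ that satisfies all constraints inside $S$. Then $J$ and $J_{s'}$ agree on $S$, so the sentence has that same truth value in $J$. ∎

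#### Building a solution of the CHCs

*Proof of Theorem 5.2.* Fix $b_0\in B$, and express $[f=b_0]$ as the negation of the other predicates $[f=b]$. Apply Lemma 5.3 to the formulas $\mathit{enc}$ and the guards of $\Psi$, obtaining $q$.

Let $r_0$ be the largest arity in $\mathbb B$, and let $p$ bound the number of body atoms in a clause of $\Psi$. Put

$$\beta=(3r_0)^{2^q+1},\qquad k=(p+2)q\beta.$$

We show that every finite instance $I_0$ with a $k$-strategy is satisfiable. We may assume it has at least one constraint.

*Bounding the degree.* Give each occurrence of a variable in $I_0$ its own copy, and join the copies of each variable by a path of equality constraints. The resulting instance $I$ is satisfiable exactly when $I_0$ is. Pulling back the strategy along the map from copies to originals gives a $k$-strategy $\mathcal S$ for $I$.

Each variable of $I$ occurs in at most three constraints, so each ball of radius $2^q$ has at most $\beta$ elements. As $\beta\le k$, every set of diameter at most $2^q$ carries a partial solution.

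*Encoding the satisfiable fillings.* Build $J$, $J_s$ and $f_s$ from $I$. Identify $X\times[N]$, in order, with the set $E$ of that size from Lemma 5.3. Extend $f_s$ by $b_0$ outside $E$. It is then an LIA solution of $\Phi_{\mathbb B}$ under $J_s$. By assumption 1, its encoding $M_s$ is a solution of $\Psi$ under $J_s$.

View $M_s$ as a set of ground atoms. For a ground atom $A$, let $X_A$ be the set of variables on which the Boolean function $s\mapsto[A\in M_s]$ depends. By Lemma 5.3 and claim 1 of Lemma 5.4, $|X_A|\le q\beta$.

Similarly, claim 2 gives each ground guard $\theta$ a set $Y_\theta$ of at most $q\beta$ variables. Whenever $s|_{Y_\theta}$ is a partial solution, $\theta$ has the same truth value under $J$ and $J_s$.

*Combining the encodings.* Define

$$M=\{A:\ A\in M_s\text{ for every }s\in B^X\text{ with }s|_{X_A}\in\mathcal S\}.$$

Membership in $M$ is determined by the predicate symbol of $A$ and its membership in the finitely many sets $M_s$. Hence $M$ is LIA-definable.

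We check that $M$ satisfies $\Psi$ under $J$. Consider a ground clause

$$\theta\wedge A_1\wedge\dots\wedge A_l\to A_0$$

whose guard holds under $J$ and whose body atoms belong to $M$. Take any $s_0$ with $s_0|_{X_{A_0}}\in\mathcal S$. The set

$$Z=X_{A_0}\cup X_{A_1}\cup\dots\cup X_{A_l}\cup Y_\theta$$

has at most $k$ elements. So $s_0|_{X_{A_0}}$ extends to a member of $\mathcal S$ with domain $Z$. Extend this arbitrarily to $s\in B^X$.

Then $\theta$ holds under $J_s$. Moreover $A_1,\dots,A_l\in M_s$, by the definition of $M$ and closure of $\mathcal S$ under restriction. Since $M_s$ satisfies the clause, $A_0\in M_s$. Since $s$ and $s_0$ agree on $X_{A_0}$, also $A_0\in M_{s_0}$. Thus $A_0\in M$.

If the head is $\bot$, the same argument starts from the empty assignment and contradicts the fact that $M_s$ is a model. So $M$ satisfies these clauses too.

By assumption 2, $\Phi_{\mathbb B}$ has a model under $J$. Its middle row satisfies $I$, so $I_0$ is satisfiable. ∎

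Theorems 4.1, 4.3, 4.4, 5.1 and 5.2 together prove Theorem 3.6.

## 6 Encoding Hyperproperty Problems as CHCs

### 6.1 The Game Scheme

Let $G$ be the set of all subsets of $U$, and consider one unknown $g(V,W)\in G$ with the requirements

$$
\begin{array}{rl}
\alpha(V)&\to g(V,W)\ne\varnothing\\
\beta(V)&\to g(V,W)=\varnothing\\
\gamma_u(V,W)&\to u\notin g(V,W)\\
\delta_u(V,V',W)&\to\big(u\in g(V,W)\Rightarrow g(V',W')\ne\varnothing\big).
\end{array}
$$

This is the intermediate form used in [14]. The game scheme reduces to it. In one direction, set $g(V,W)=\{u:\mathit{Inv}(V)\wedge A_u(V,W)\}$. In the other, set $A_u(V,W):=[u\in g(V,W)]$ and $\mathit{Inv}(V):=\forall W.\ g(V,W)\ne\varnothing$.

All four kinds of relation are closed under coordinatewise union. Taking the union of a family of values therefore witnesses width one. This explains why the transformation of [14] needs no background theory.

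### 6.2 Declassification Policies

**Corollary 6.1.** *The scheme $\mathrm{Decl}_2$ has a Horn transformation over LIA, but none over an infinite set with equality only. For $m\ge3$, with secrets ranging over integer triples, $\mathrm{Decl}_m$ has none over LIA.*

*Proof.* For $m=2$, use the template on $G\sqcup\{1,2\}$ with the relations above, unary relations for the two sorts, and

$$L=\{(c,c',S)\in\{1,2\}^2\times G: c\ne c'\text{ or }S\ne\varnothing\}.$$

The relation $L$ expresses (G1′). Define operations of arities three and four as follows:

- On arguments from $G$, take the union.
- On arguments from $\{1,2\}$, take the majority, breaking ties by the first argument.
- On mixed arguments, return $\varnothing$.

They satisfy the identities of Theorem 3.3 and preserve the earlier relations. They also preserve $L$: if the union is empty, every input tuple has $c\ne c'$, and our majority commutes with exchanging $1$ and $2$. So Theorem 4.3 applies.

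For the negative claims, fill $\beta$ with $\top$, all $\gamma_u,\delta_u$ with $\bot$, and $\alpha(V,h,h')$ with the edge relation of a graph on secrets. Then $\mathit{Inv}$ must be empty, and the policies are exactly the proper $m$-colorings.

Over a pure set, take one undirected edge whose ends are exchanged by a permutation of the domain. As in Theorem 5.1, decoding the least model would give an invariant coloring, which is impossible.

For $m\ge3$, we reduce the generic scheme of $m$-coloring. Represent variable $x$ by $(0,x,0)$, and turn disequality constraints into edges. For each equality constraint between $x$ and $y$, add a clique on the vertices $(i,x,y)$, $1\le i<m$, joined to both representatives.

A coloring restricts to a model. Conversely, a model $f$ extends to a coloring by giving $(i,x,y)$ the $i$-th color other than $f(x)$, and all unused triples a fixed color. Both translations are first-order. Theorem 5.2 applies. ∎

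### 6.3 Witnesses with Partial Observation

Let $\mathrm{Obs}$ be the game scheme with two choices and no opponent variables, in which $A_u$ receives only an observable component $O$ of $V$. It describes a memoryless witness that cannot inspect the other variables.

**Corollary 6.2.** *With six integer state variables, $\mathrm{Obs}$ has no Horn transformation over LIA.*

*Proof.* We reduce the generic scheme of not-all-equal satisfiability, with $U=\{0,1\}$. Treat an equality between $x$ and $y$ as the constraint that $(x,y,y)$ be all equal.

A state records the observation $O$, a constraint $(x,y,z)$, its kind, and a word of at most three previous choices. Initial states contain a constraint present in the holes, the empty word, and $O=x$. Three successive steps observe $x$, $y$ and $z$ and record the choices made. A state with three recorded choices has no successor, and is bad if they violate the constraint. No choice is forbidden.

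Given a model $f$, let $A_u(O)$ say $f(O)=u$, and let $\mathit{Inv}$ describe the states reached by these plays. As plays have three steps, this is first-order.

Conversely, let $f(O)$ be the least enabled choice at $O$, or $0$ if there is none. By (G1), (G4) and (G5), the play following $f$ stays in $\mathit{Inv}$. By (G2), its choices satisfy the constraint. Theorem 5.2 applies. ∎

*Remark.* A decidable classification cannot extend from fragments to individual schemes. Given a relational first-order sentence $\chi$ over fresh holes, add to every guard of the generic 3-coloring scheme the statement that $\chi$ holds on a nonempty bounded set named by another hole. If $\chi$ has no finite model, the requirements are vacuous and a transformation exists. Otherwise the generic scheme reduces to this one, and none exists. Finite satisfiability is undecidable by Trakhtenbrot's theorem.

## 7 Related Work

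**Horn encodings.** The closest work is [14], from which we take the problem, the game scheme and the view of unknowns as doomed choices. Its last step is Horn renaming [18]. Faella and Parlato [10] also reduce games with bounded branching for one player to CHCs. Unno, Terauchi and Koskinen [24] solve non-Horn constraints directly. We know of no earlier characterization of the fragments admitting solution-preserving Horn encodings.

**Constraint satisfaction.** The connection between width and Datalog is due to Feder and Vardi [11]. It concerns deciding finite instances. Our upper bound must also extract a solution, by one formula, from an arbitrary over-approximation on an infinite instance. Our lower bound must handle recursive clauses with arithmetic.

The clauses $\mathrm{Prop}$ and (H1)–(H5) are the usual rules of arc consistency and singleton arc consistency. Their power comes from Kozik's theorem [16]. The instance on complete words is the structure used by Chen, Dalmau and Grußien [7]. Using Ramsey theory to make maps canonical is a method of Bodirsky and Pinsker [6], and Zhuk [25] applies the Hales–Jewett theorem to singleton algorithms. Lemma 4.2 is in that tradition. It supplies the first-order decoding that a Horn transformation requires.

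**Definability and lower bounds.** Lemma 5.3 adapts known collapse arguments [5, 8], and Lemma 5.4 follows the pattern of Gaifman's locality theorem [12]. The last step of Theorem 5.2 resembles the use of strategies in lower bounds on resolution width [1]. The symmetry argument of Theorem 5.1 is related to work on width one and choice principles [21]. Definable solutions of infinite instances have also been studied in the Borel setting [23] and for automatic structures [20].

## 8 Conclusion

Whether a fragment of verification conditions can be turned into CHCs, schematically and with its solutions preserved, is decided by a finite test on its clause shapes. Theory-independent transformations, such as the one known for hyperproperty games, reach exactly width one. Linear integer arithmetic reaches exactly bounded width, and tracking one hypothesis at a time always suffices. Arrays remove the restriction, at the price of quantified solutions. It remains open which fragments admit transformations into *linear* CHCs, and how well current solvers handle the new encodings.
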